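\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\mcV}{\mathcal{V}}
\newcommand{\mcW}{\mathcal{W}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcS}{\mathcal{S}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\LP}{\mathcal{LP}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\two}{\mathbf{2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}

\title[Unique factorization for Mal'tsev products]{Unique factorization and finite bases\\ for Mal'tsev products of varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

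\keywords{Mal'tsev product, groupoid of varieties, lattice variety, loop variety, finite basis, semilattice sum}
\subjclass[2020]{08B05, 08C15, 06B20, 20N05}

\begin{abstract}
By a theorem of the Neumanns and Shmel'kin, a nontrivial proper variety of groups is a product of indecomposable varieties in exactly one way. We prove the corresponding theorem for idempotent algebras of any plural type, for lattices, and for loops. In each case the nontrivial proper subvarieties form an absolutely free groupoid, the product of two varieties being the variety generated by their Mal'tsev product. We also solve the finite basis problem for products of nontrivial proper idempotent varieties of finite type. The quasivariety $\mcV\circ\mcW$ is finitely axiomatizable precisely when $\mcV$ and $\mcW$ are finitely based and $\mcV\cap\mcW$ is trivial. The variety it generates is finitely based precisely when the factors are finitely based and a condition on two binary terms holds. Finally we answer a question of Bergman, Penza and Romanowska on the axioms for semilattice sums.
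\end{abstract}

\maketitle

Let $\mcV$ and $\mcW$ be subvarieties of a variety $\mcK$. An algebra of $\mcK$ belongs to the \emph{Mal'tsev product} $\mcV\circ_{\mcK}\mcW$ if it has a homomorphism into a $\mcW$-algebra such that every fibre which is a subalgebra lies in $\mcV$. The subscript is dropped when $\mcK$ consists of all algebras of the type. The product is closed under subalgebras and direct products \cite{M67}, so that
\[
\mcV*\mcW:=\HH(\mcV\circ_{\mcK}\mcW)
\]
is the variety it generates. In this way the subvarieties of $\mcK$ form a groupoid.

The model for the construction is the product of varieties of groups. Its basic structure theorem, due to B.\,H., H. and P.\,M.~Neumann \cite{NNN62} and to Shmel'kin \cite{S63}, says that the nontrivial proper varieties of groups form a free semigroup. Mal'tsev's definition raises the question of what becomes of this theorem for other algebras. Our main result (Theorem~\ref{T:main}) answers it when $\mcK$ is the variety of all idempotent algebras of a plural type, the variety of lattices, or the variety of loops. In all three cases \emph{the nontrivial proper subvarieties form an absolutely free groupoid}. Thus a product determines both of its factors, and every such variety is built from indecomposable ones in exactly one way, including the placement of brackets.

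The second subject of the paper is the axiomatization of products. Bergman, Penza and Romanowska \cite{BPR} proved that $\mcV\circ\mcS$ is a variety when $\mcV$ is strongly irregular and $\mcS$ is the variety of semilattices, and they gave an equational base for it. Penza and Romanowska \cite{PR1,PR2} extended both results to other second factors. These bases are infinite. For idempotent $\mcW$, and apart from degenerate cases in which the product is one of its factors, we show that $\mcV\circ\mcW$ is finitely axiomatizable if and only if the factors are finitely based and have trivial intersection. When $\mcV$ is idempotent as well, we determine when $\HH(\mcV\circ\mcW)$ is finitely based (Theorem~\ref{T:fb}). We also show that semilattice sums of commutative groupoids cannot be singled out from the variety they generate by finitely many quasi-identities. This settles Problem~4.15 of \cite{BPR} in the negative.

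Analogues of the Neumann--Shmel'kin theorem for linear algebras were studied by Parfenov \cite{P67} and Urman \cite{U69}. For rings the groupoid has nontrivial proper idempotents and is not free (Iskander \cite{I74}). Products of classes of lattices were investigated by Day \cite{D78} and by Gr\"atzer and Kelly \cite{GK85}, and varieties of loops by Evans \cite{E71}. We have not found Theorem~\ref{T:main} in the literature in any of its three cases, but we make no claim of novelty for isolated consequences such as the failure of associativity. Our proof follows the group case in combining a cancellation argument with a length function. In place of wreath products it uses completions of partial algebras, which for loops go back to Bates \cite{B47} and Evans \cite{E51}, and sums of lattices along adjoint maps, in the manner of Graczy\'nska and Gr\"atzer \cite{GG80}.

Section~\ref{S:back} fixes the terminology. Section~\ref{S:crit} reduces unique factorization to three conditions, which are verified for idempotent algebras and loops in Section~\ref{S:partial} and for lattices in Section~\ref{S:lat}. Finite bases are treated in Section~\ref{S:fb}, and semilattice sums in Section~\ref{S:sl}. We end with examples and open problems. For the facts from lattice theory that we use, see \cite{FJN}.

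\section{Background}\label{S:back}

A type is \emph{plural} if it has no nullary symbols and has a symbol of arity at least two. We write $\mcI$ for the variety of all idempotent algebras of a fixed plural type, $\mcL$ for the variety of lattices, and $\LP$ for the variety of loops $(A,\cdot,\backslash,/,1)$. The trivial variety is $\mcO$, and a subvariety of $\mcK$ is \emph{proper} if it differs from $\mcK$.

A fibre of a homomorphism which is a subalgebra will be called a \emph{block}. If the target is idempotent, every nonempty fibre is a block. For loops the only block is the kernel. In the definition of the product one may always use the quotient map of the \emph{$\mcW$-replica congruence} $\varrho$, the least congruence with quotient in $\mcW$. All products considered below are quasivarieties, and a product of loop varieties is a variety \cite{M67}. If $\mcV,\mcW\subseteq\mcI$, then $\mcV\circ_{\mcI}\mcW=\mcV\circ\mcW$. The variety $\mcV*\mcW$ contains both factors, $\mcO$ is an identity element for $*$, and $\mcK$ is a zero.

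\begin{definition}
Let $\mcW$ be idempotent. A finite subset $B$ of an algebra $A$ is \emph{$\mcW$-coherent} if there are terms $r_b$, for $b\in B$, all equivalent in $\mcW$, and one assignment of the variables in $A$ under which each $r_b$ takes the value $b$.
\end{definition}

Coherence is preserved by homomorphisms and by unary polynomials. Since $\mcW$ is idempotent, every finite subset of the subalgebra generated by a coherent set is coherent.

\begin{lemma}\label{L:coh}
Let $\mcW$ be idempotent. In a member of $\mcV*\mcW$, every $\mcW$-coherent set generates a $\mcV$-algebra.
\end{lemma}
\begin{proof}
Lift the assignment to a preimage in $\mcV\circ_{\mcK}\mcW$. There the values of the terms $r_b$ lie in one block.
\end{proof}

The following results are needed only from Section~\ref{S:fb} onwards.

\begin{theorem}[{\cite[\S2 and Theorem~3.3]{PR1}}]\label{T:PR}
Let $\mcV$ and $\mcW$ be varieties of a plural type, with $\mcW$ idempotent.
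\begin{itemize}
\item[(a)] An algebra lies in $\HH(\mcV\circ\mcW)$ if and only if each of its $\mcW$-coherent subsets generates a $\mcV$-algebra.
\item[(b)] The product $\mcV\circ\mcW$ is a variety if there are binary terms $f,g$ with
\begin{equation}\label{E:fg}
\mcV\models f(x,y)=x,\qquad \mcV\models g(x,y)=y,\qquad \mcW\models f(x,y)=g(x,y).
\end{equation}
\end{itemize}
\end{theorem}

\section{A criterion for unique factorization}\label{S:crit}

A nontrivial proper subvariety of $\mcK$ is \emph{indecomposable} if it is not of the form $\mcV*\mcW$ with both factors nontrivial and proper.

\begin{definition}\label{D:length}
A \emph{length function} for $\mcK$ is an order-preserving map $\lambda$ from the subvarieties of $\mcK$ to $\mathbb N\cup\{\infty\}$, infinite only at $\mcK$, such that the following hold for all nontrivial $\mcV,\mcW$ and all $\mcV',\mcW'$.
\begin{itemize}
\item[(F1)] If $\mcV*\mcW\subseteq\mcV'*\mcW'$, $\mcV\neq\mcK$ and $\mcW\not\subseteq\mcW'$, then $\lambda(\mcV)<\lambda(\mcV')$.
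\item[(F2)] If $\mcV*\mcW\subseteq\mcV'*\mcW'$, $\mcW\subseteq\mcW'$ and $\mcV*\mcW\not\subseteq\mcW'$, then $\mcV\subseteq\mcV'$.
\item[(F3)] If $\mcW\ne\mcK$, then $\lambda(\mcW)<\lambda(\mcV*\mcW)$.
\end{itemize}
\end{definition}

\begin{proposition}\label{P:crit}
If $\mcK$ has a length function, then its nontrivial proper subvarieties form an absolutely free groupoid under $*$, freely generated by the indecomposable ones.
\end{proposition}
\begin{proof}
Let $\mcV$ and $\mcW$ be nontrivial and proper. If $\mcV*\mcW=\mcK$, then (F2), applied to the inclusion $\mcK*\mcW\subseteq\mcV*\mcW$, gives $\mcK\subseteq\mcV$. Hence $\mcV*\mcW$ is proper, and we do have a groupoid.

Condition (F1), applied to $\mcV*\mcW\subseteq(\mcV*\mcW)*\mcO$, gives $\lambda(\mcV)<\lambda(\mcV*\mcW)$. Together with (F3), this shows by induction on $\lambda$ that the indecomposable varieties generate the groupoid.

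It remains to show that the multiplication is injective. Let $\mcV*\mcW=\mcV'*\mcW'$, with all four factors nontrivial and proper. We may assume $\lambda(\mcV')\le\lambda(\mcV)$. Then $\mcW\subseteq\mcW'$ by (F1). By (F3), the variety $\mcV'*\mcW'$ is not contained in $\mcW'$, so $\mcV\subseteq\mcV'$ by (F2). Hence $\lambda(\mcV)\le\lambda(\mcV')$. The same argument now applies with the two products interchanged, and gives $\mcW'\subseteq\mcW$ and $\mcV'\subseteq\mcV$.
\end{proof}

\section{Varieties of idempotent algebras and of loops}\label{S:partial}

In this section $\mcK$ is $\mcI$ or $\LP$.

\begin{definition}
A \emph{partial algebra} is a set $\Pi$ together with a set of equations between its elements, called \emph{cells}, subject to the following rules.

For $\mcK=\mcI$, a cell has the form $\omega(a_1,\dots,a_n)=b$, with the $a_j$ not all equal. No two cells have the same left side. The \emph{trivial equations} are $\omega(a,\dots,a)=a$.

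For $\mcK=\LP$, the set $\Pi$ has a distinguished element $1$, and a cell has the form $ab=c$ with $a,b\ne1$. The \emph{trivial equations} are $1a=a$ and $a1=a$. Among the cells and trivial equations, no two distinct ones agree in two of the three positions.
\end{definition}

A \emph{homomorphism} from $\Pi$ to a $\mcK$-algebra is a map that makes all cells true (and preserves $1$). We call $\Pi$ \emph{$\mcV$-embeddable} if it has an injective homomorphism into a $\mcV$-algebra. A subset of an algebra or partial algebra (containing $1$, for loops) is regarded as a partial algebra, with all the cells whose entries it contains. The \emph{blocks} of a homomorphism are again its nonempty fibres if $\mcK=\mcI$, and its fibre over $1$ if $\mcK=\LP$.

If the value of an operation, including a division in the case of loops, is not determined by a cell or a trivial equation, one may adjoin a new element as this value, with one new cell. Repetition of this step embeds every partial algebra in a $\mcK$-algebra, and every finite partial loop in a countable loop \cite{B47,E51}.

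\begin{lemma}\label{L:glue}
Let $\mcV$ be nontrivial.
\begin{itemize}
\item[(a)] The disjoint union of two $\mcV$-embeddable partial algebras (with $1$ identified, for loops) is $\mcV$-embeddable.
\item[(b)] Let $\Pi$ be a partial algebra, finite if $\mcK=\LP$. Let $h\colon\Pi\to S\in\mcW$ be a homomorphism with $\mcV$-embeddable blocks. Then $\Pi$ embeds in a $\mcK$-algebra $A$ so that $h$ extends to a homomorphism $A\to S$ with blocks in $\mcV$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Embed the two partial algebras in $D_1,D_2\in\mcV$. For loops use $D_1\times D_2$. For idempotent algebras take $d_i\in D_i$ and distinct elements $e_1,e_2$ of some $D_3\in\mcV$. Then $D_1\times\{d_2\}\times\{e_1\}$ and $\{d_1\}\times D_2\times\{e_2\}$ are disjoint subalgebras of $D_1\times D_2\times D_3$.

(b) Let $\mcK=\mcI$. Choose disjoint $\mcV$-algebras $A_s\supseteq h^{-1}(s)$ for $s\in S$, and let $A$ be their union. For $a_j\in A_{s_j}$ with the $s_j$ not all equal, define $\omega(a_1,\dots,a_n)$ by a cell of $\Pi$ if there is one. Otherwise let it be any element of $A_{\omega(s_1,\dots,s_n)}$.

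Let $\mcK=\LP$. Embed $h^{-1}(1)$ in a countably infinite loop $(D,\cdot)\in\mcV$, and $\Pi$ in a countably infinite loop $(D',\star)$. Identify the sets $D$ and $D'$ by a bijection fixing $h^{-1}(1)$. On $A=S\times D$ put
\[
(s,a)(t,b)=\begin{cases}(1,\,a\cdot b)&\text{if }s=t=1,\\ (st,\,a\star b)&\text{otherwise.}\end{cases}
\]
This is a loop, and its projection to $S$ has kernel $(D,\cdot)$. The map $a\mapsto(h(a),a)$ embeds $\Pi$ in it.
\end{proof}

Call a finite partial algebra \emph{free} if it can be linearly ordered (with $1$ first) so that the last entry of each cell occurs in that cell only once, and no element is the last entry of two cells. For $\mcK=\mcI$ we also require the last entry to be the right side of the cell. The elements other than $1$ that are not last entries are the \emph{generators}. Every map from the generators to a $\mcK$-algebra extends uniquely to a homomorphism, whose image lies in the subalgebra generated by the images of the generators. Subsets of free partial algebras are free, and the first two elements of a free partial algebra are never last entries. Define
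\[
\lambda(\mcV)=\min\{\,|\Pi| : \Pi\text{ is free and not $\mcV$-embeddable}\,\},
\]
with $\min\emptyset=\infty$.

\begin{lemma}\label{L:F3}
The map $\lambda$ is order-preserving, is infinite only at $\mcK$, and satisfies \textup{(F3)}.
\end{lemma}
\begin{proof}
Clearly $\lambda$ preserves order and $\lambda(\mcK)=\infty$. Let $u=v$ hold in $\mcV$ but not in $\mcK$. Starting from the variables (and $1$), evaluate the subterms of $u$ and $v$ in turn, adjoining a new element and a cell whenever a value is not yet determined. The result is a free partial algebra. The values of $u$ and $v$ in it are distinct, since some homomorphism to a $\mcK$-algebra separates them. Every homomorphism to a $\mcV$-algebra identifies them, so $\lambda(\mcV)<\infty$.

For (F3), let $\Pi$ be free with $2\le|\Pi|\le\lambda(\mcW)$. Without its last element, $\Pi$ embeds in some $S\in\mcW$. This embedding extends to a homomorphism $\Pi\to S$. Its blocks have at most two elements, so they have no cells and are $\mcV$-embeddable. By Lemma~\ref{L:glue}, $\Pi$ is $(\mcV*\mcW)$-embeddable.
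\end{proof}

For the rest of the section, $\mcV$ and $\mcW$ are nontrivial and $\mcV*\mcW\subseteq\mcV'*\mcW'$. Note that $\mcV\subseteq\mcV'$ will follow once every finite subset of a $\mcV$-algebra is known to be $\mcV'$-embeddable, since the evaluation of an identity involves only finitely many elements.

\subsection{Idempotent algebras}
Fix a symbol $\omega$ of arity at least two, and write $x\cdot y$ for $\omega(x,y,\dots,y)$. A \emph{frame} $(h,B)$ consists of a homomorphism $h\colon A\to S\in\mcW$ with blocks in $\mcV$, and a $\mcW'$-coherent subset $B$ of $A$.

\begin{lemma}\label{L:attach}
Let $(h\colon A\to S,\,B)$ be a frame. Let $g\colon\Pi\to S$ be a homomorphism from a finite partial algebra, with $\mcV$-embeddable blocks. Let $Z\subseteq\Pi$, and let $z\mapsto(b_z,c_z)$ be an injection of $Z$ into $B^2$ such that $g(z)=h(b_z)\cdot h(c_z)$. Then there is a frame $(\widehat h,Z)$ such that $\Pi$ is embedded in the domain of $\widehat h$, and $\widehat h$ has the same fibres on $\Pi$ as $g$.
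\end{lemma}
\begin{proof}
Take distinct elements $e_0,e_1$ of some $R\in\mcW$. Let $\Sigma$ be the disjoint union of $\Pi$ and two copies $A^0,A^1$ of $A$, with the additional cells
\[
b_z^0\cdot c_z^1=z\qquad(z\in Z).
\]
Map $\Sigma$ to $S\times R$ by $a^i\mapsto(h(a),e_i)$ for $a\in A$, and $p\mapsto(g(p),e_0\cdot e_1)$ for $p\in\Pi$. This is a homomorphism. Each of its blocks is the union of at most one block of $h$ and at most one block of $g$, and contains none of the additional cells. By Lemma~\ref{L:glue}, it extends to a homomorphism $\widehat h$, with blocks in $\mcV$, of an algebra containing $\Sigma$.

Let the terms $r_b(\mathbf x)$ witness the coherence of $B$. The terms $r_{b_z}(\mathbf x)\cdot r_{c_z}(\mathbf x')$ are $\mcW'$-equivalent. Evaluating $\mathbf x$ in $A^0$ and $\mathbf x'$ in $A^1$ gives them the values $z$. Hence $Z$ is coherent.
\end{proof}

\begin{proposition}\label{P:I}
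The map $\lambda$ is a length function for $\mcI$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{L:attach} to the set $\Pi=Z=B^2$ with no cells, and to $g(b,c)=h(b)\cdot h(c)$. Since $g(b,b)=h(b)$, the new homomorphism is constant on $Z$ exactly when $h$ is constant on $B$. So a frame with $|B|=2$ yields frames with $B$ arbitrarily large, and the process preserves both constancy and non-constancy of $h$ on $B$.

(F1) Some $S\in\mcW$ fails an identity of $\mcW'$, and so has a two-element $\mcW'$-coherent subset. Starting from the identity map of $S$, we obtain frames $(h,B)$ with $B$ arbitrarily large and $h$ non-constant on $B$. Let $\Pi$ be free with $2\le|\Pi|\le\lambda(\mcV)$, and let $Z$ be its set of generators, so that $|Z|\ge2$. Choose distinct elements $b_z=c_z\in B$, not all with the same image under $h$. Extend $z\mapsto h(b_z)$ to a homomorphism $g$ on $\Pi$. Its blocks are free and smaller than $\Pi$, hence $\mcV$-embeddable. By Lemma~\ref{L:attach}, $\Pi$ embeds in a member of $\mcV\circ\mcW\subseteq\mcV'*\mcW'$, inside the subalgebra generated by the $\mcW'$-coherent set $Z$. By Lemma~\ref{L:coh}, $\Pi$ is $\mcV'$-embeddable. Thus $\lambda(\mcV)<\lambda(\mcV')$.

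(F2) Some member of $\mcV\circ\mcW$ lies outside $\mcW'$, which gives a frame $(h,B)$ with $|B|=2$. Since $\mcW\subseteq\mcW'$, the map $h$ is constant on $B$. Hence there are such frames with $B$ arbitrarily large. Let $\Pi=Z$ be a finite subset of a $\mcV$-algebra, and let $g$ be the constant map to $h(B)$. By Lemmas~\ref{L:attach} and~\ref{L:coh}, $\Pi$ is $\mcV'$-embeddable.
\end{proof}

\subsection{Loops}
Every loop identity is equivalent to one of the form $w=1$.

\begin{lemma}\label{L:attachloop}
Let $h\colon A\to S\in\mcW$ be a loop homomorphism with kernel in $\mcV$. Let $a\ne1$ be a value in $A$ of a term $w$ with $\mcW'\models w=1$. Let $g\colon\Pi\to S$ be a homomorphism from a finite partial loop, with $\mcV$-embeddable block, and let $Z\subseteq\Pi\setminus\{1\}$ satisfy $g(z)=h(a)$ for all $z\in Z$. Then $\Pi$ embeds in a loop in which $Z$ generates a $\mcV'$-loop.
\end{lemma}
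\begin{proof}
Let $\Gamma\subseteq A$ consist of $1$ and the values of the subterms of $w$. To the disjoint union of $\Gamma$ and $\Pi$, with $1$ identified, adjoin new elements $y_z,y'_z$ and the cells
\[
a\,y_z=y'_z,\qquad y_z\,z=y'_z\qquad(z\in Z).
\]
The result is a finite partial loop $\Sigma$. Take $e\ne1$ in some $R\in\mcW$. Map $\Sigma$ to $S\times R$ by $(h,1)$ on $\Gamma$, by $(g,1)$ on $\Pi$, and by $y_z\mapsto(1,e)$ and $y'_z\mapsto(h(a),e)$. This is a homomorphism, and its block is the disjoint union of the blocks in $\Gamma$ and $\Pi$. By Lemma~\ref{L:glue}, $\Sigma$ embeds in a loop $C\in\mcV*\mcW$.

As $\mcV'*\mcW'=\mcV'\circ_{\LP}\mcW'$, the loop $C$ has a normal subloop $N\in\mcV'$ with $C/N\in\mcW'$. The element $a$ is still a value of $w$ in $C$, so $a\in N$. Therefore $z=y_z\backslash(a\,y_z)\in N$ for all $z\in Z$.
\end{proof}

\begin{proposition}\label{P:LP}
The map $\lambda$ is a length function for $\LP$.
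\end{proposition}
\begin{proof}
(F1) Take $A=S\in\mcW\setminus\mcW'$, let $h$ be the identity map, and choose $a$ as in Lemma~\ref{L:attachloop}. Let $\Pi$ be free with $2\le|\Pi|\le\lambda(\mcV)$. Let $Z$ be its set of generators, and let $g$ be the homomorphism sending them all to $a$. The block of $g$ is free and smaller than $\Pi$, hence $\mcV$-embeddable. By the lemma, $\Pi$ is $\mcV'$-embeddable.

(F2) Take $A\in\mcV*\mcW$ outside $\mcW'$, and choose $h$ and $a$ as in the lemma. Since $\mcW\subseteq\mcW'$, we have $h(a)=1$. Let $\Pi\ni1$ be a finite subset of a $\mcV$-loop. Apply the lemma with $Z=\Pi\setminus\{1\}$ and $g$ constant.
\end{proof}

\section{Varieties of lattices and the factorization theorem}\label{S:lat}

Now let $\mcK=\mcL$. Every nontrivial lattice variety contains the two-element chain $\two$. Let $\mathfrak B$ be the class of finite lattices that can be reduced to the one-element lattice by a sequence of surjective homomorphisms whose fibres have at most two elements. This class is closed under sublattices, and each of its nontrivial members maps onto $\two$.

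Day \cite{D77,D79} proved that $\mcL$ is generated by the finite lattices obtained from the one-element lattice by successively doubling intervals; see also \cite[Ch.~II]{FJN}. These lattices belong to $\mathfrak B$. Hence
\[
\lambda(\mcV)=\min\{\,|E| : E\in\mathfrak B\setminus\mcV\,\}
\]
is order-preserving and infinite only at $\mcL$.

A map $\varphi\colon D\to D'$ of lattices is \emph{residuated} if it has an \emph{adjoint} $\psi\colon D'\to D$, meaning that $\varphi(x)\le y\iff x\le\psi(y)$. For finite lattices this says that $\varphi$ preserves joins and the least element. We need the following known construction (cf.~\cite{GG80}).

\begin{lemma}\label{L:sum}
Let $T$ be a lattice, and let $D_s$ be a lattice for each $s\in T$. For $s\le t$, let $\varphi_{st}\colon D_s\to D_t$ be residuated, with adjoint $\psi_{st}$. Assume $\varphi_{ss}=\mathrm{id}$ and $\varphi_{tu}\varphi_{st}=\varphi_{su}$. For $x\in D_s$ and $y\in D_t$, put $x\le y$ if $s\le t$ and $\varphi_{st}(x)\le y$. Then the disjoint union of the $D_s$ is a lattice, with
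\[
x\vee y=\varphi_{s,s\vee t}(x)\vee\varphi_{t,s\vee t}(y),\qquad
x\wedge y=\psi_{s\wedge t,s}(x)\wedge\psi_{s\wedge t,t}(y).
\]
In particular, its projection to $T$ is a homomorphism with blocks $D_s$.
\end{lemma}
\begin{proof}
Let $z\in D_u$ with $u\ge s\vee t$. The map $\varphi_{s\vee t,u}$ preserves joins. So the proposed join is below $z$ exactly when $\varphi_{su}(x)\vee\varphi_{tu}(y)\le z$, that is, when $x,y\le z$. Adjoints compose and preserve meets, so the other formula is dual.
\end{proof}

We call this lattice the \emph{sum} of the $D_s$.

\begin{lemma}\label{L:interval}
Let $A\in\mcV'*\mcW'$, and let $b\le b'$ form a $\mcW'$-coherent set in $A$. Then the interval $[b,b']$ lies in $\mcV'$.
\end{lemma}
\begin{proof}
Let $b,b'$ be the values of $\mcW'$-equivalent terms $p,q$. For new variables $x_i$, the terms $(x_i\vee p)\wedge q$ are all $\mcW'$-equivalent to $p$. Thus every finite subset of $[b,b']$ is coherent, and Lemma~\ref{L:coh} applies.
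\end{proof}

A lattice outside $\mcW'$ always contains a coherent pair $a<a'$. Indeed, an identity $p=q$ may be replaced by $p\wedge q=p\vee q$.

\begin{lemma}\label{L:latF1}
The map $\lambda$ satisfies \textup{(F1)} and \textup{(F3)}.
\end{lemma}
\begin{proof}
(F3) Let $E\in\mathfrak B$ with $2\le|E|\le\lambda(\mcW)$. Then $E$ maps, with fibres of size at most two, onto a smaller member of $\mathfrak B$. The image is in $\mcW$ and the fibres are in $\mcV$, so $E\in\mcV*\mcW$.

(F1) Choose $S\in\mcW$ with a $\mcW'$-coherent pair $a<a'$. Let $E\in\mathfrak B$ with $2\le|E|\le\lambda(\mcV)$. We must show that $E\in\mcV'$. The two blocks $E_0,E_1$ of a surjection $E\to\two$ are smaller members of $\mathfrak B$, so they lie in $\mcV$. Let $e$ be the least element of $E_1$, and consider the commutative square of residuated maps
\[
\begin{array}{ccc}
\mathbf 1&\longrightarrow&\two\\
\downarrow&&\downarrow\\
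E_0&\longrightarrow&E_1.
\end{array}
\]
Here $\mathbf 1$ is the one-element lattice, the lower map is $x\mapsto x\vee e$, and the right map sends $0$ to $e$ and $1$ to $1_E$.

Put $T=S\times\two\times\two\in\mcW$, and let $C$ be its convex subset $[a,a']\times\two\times\{0\}$. Over a point $(s,i,0)$ of $C$ place one of the corners of the square. Use the upper row if $i=0$ and the lower row if $i=1$; use the right column if $s=a'$ and the left column otherwise. This assignment is monotone, so the square supplies the maps $\varphi$ within $C$. Over the points outside $C$ place $\mathbf 1$. There is exactly one residuated map from $\mathbf 1$ to a finite lattice, and exactly one in the other direction. This determines the remaining maps, and since $C$ is convex they compose as Lemma~\ref{L:sum} requires. The sum $A$ lies in $\mcV\circ_{\mcL}\mcW\subseteq\mcV'*\mcW'$.

The part of $A$ over $S\times\{0\}\times\{1\}$ is a copy of $S$. So the elements $\bar a,\bar a'$ over $(a,0,1)$ and $(a',0,1)$ form a coherent pair. The blocks over $(a,1,0)$ and $(a',1,0)$ together form a sublattice isomorphic to $E$. Let $z$ and $z'$ be its least and greatest elements, and let $y$ be the top of the block over $(a',0,0)$. The element $\bar a\wedge y$ is the only one over $(a,0,0)$, and it lies below $z$. Also $y\le\bar a'$. Therefore
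\[
(\bar a\wedge y)\vee z=z,\qquad (\bar a'\wedge y)\vee z=y\vee z=z'.
\]
So $\{z,z'\}$ is coherent, and $E\in\mcV'$ by Lemma~\ref{L:interval}.
\end{proof}

\begin{lemma}\label{L:latF2}
Condition \textup{(F2)} holds for lattices.
\end{lemma}
\begin{proof}
There is a surjection $h\colon A\to S\in\mcW$ with blocks in $\mcV$ such that $A$ contains a $\mcW'$-coherent pair $a<a'$. Since $\mcW\subseteq\mcW'$, we have $h(a)=h(a')$.

We first arrange that each block has a greatest element. The map $I\mapsto h(I)$ is a surjective homomorphism between the ideal lattices of $A$ and $S$. Its block over $J$ has the greatest element $h^{-1}(J)$, and the ideal lattice of $S$ lies in $\mcW$. For a lattice term $u$, the ideal $u(I_1,\dots,I_k)$ consists of the elements below some $u(i_1,\dots,i_k)$ with $i_j\in I_j$. Suppose that all the $h(I_j)$ coincide. Given such elements $i_j$, choose $i'_j\in I_j$ with $h(i'_j)=h(i_1\vee\dots\vee i_k)$. Then the elements $i_j\vee i'_j$ lie in one block of $h$. It follows that every identity of $\mcV$ holds at $I_1,\dots,I_k$. Since $A$ embeds in its ideal lattice, we may replace $h$ by this new map.

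So let $\alpha(s)$ be the top of the block over $s$. Then $x\le\alpha(s)\iff h(x)\le s$. Put $s_0=h(a)$, and let $D$ be any nontrivial bounded lattice in $\mcV$. Form a lattice $U$ by placing $D$ below the filter $[s_0)$ of $S$ and identifying $1_D$ with $s_0$. Let $k\colon U\to S$ be the homomorphism that collapses $D$ to $s_0$. Define $\varphi\colon A\to U$ and $\psi\colon U\to A$ by
\[
\varphi(x)=\begin{cases}0_D&\text{if }x\le a,\\ h(x)\vee s_0&\text{otherwise,}\end{cases}
\qquad
\psi(u)=\begin{cases}a&\text{if }u<s_0,\\ \alpha(u)&\text{if }u\ge s_0.\end{cases}
\]
Compare the inequalities $\varphi(x)\le u$ and $x\le\psi(u)$. If $x\le a$, both hold. If $x\not\le a$ and $u<s_0$, both fail. In the remaining case both say that $h(x)\le u$. Thus $\psi$ is adjoint to $\varphi$.

Let $B$ be the sum of $A$ and $U$ over $\two$. We have $k\varphi(x)=h(x)\vee s_0$ and $h\psi=k$. By the formulas of Lemma~\ref{L:sum}, the map $B\to S\times\two$ given by $x\mapsto(h(x),0)$ and $u\mapsto(k(u),1)$ is therefore a homomorphism. Its blocks are those of $h$, the lattice $D$, and singletons. Hence $B\in\mcV\circ_{\mcL}\mcW\subseteq\mcV'*\mcW'$.

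In $B$ we have $a\vee0_D=0_D$ and $a'\vee0_D=1_D$. So $\{0_D,1_D\}$ is coherent, and $D\in\mcV'$ by Lemma~\ref{L:interval}. Finitely generated lattices are bounded, whence $\mcV\subseteq\mcV'$.
\end{proof}

Propositions~\ref{P:crit}, \ref{P:I} and~\ref{P:LP}, together with Lemmas~\ref{L:latF1} and~\ref{L:latF2}, give the main result.

\begin{theorem}\label{T:main}
Let $\mcK$ be the variety of all idempotent algebras of a plural type, the variety of all lattices, or the variety of all loops. Then the nontrivial proper subvarieties of $\mcK$ form an absolutely free groupoid under $\mcV*\mcW=\HH(\mcV\circ_{\mcK}\mcW)$. Its free generators are the indecomposable varieties.
\end{theorem}

\begin{corollary}
For nontrivial proper subvarieties of such a $\mcK$, the equality $\mcV\circ_{\mcK}\mcW=\mcV'\circ_{\mcK}\mcW'$ implies $\mcV=\mcV'$ and $\mcW=\mcW'$.
\end{corollary}

\section{Finite bases for $\mcV\circ\mcW$}\label{S:fb}

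From now on the type is finite and plural, $\mcW$ is an idempotent variety, and $\mcV$ is an arbitrary variety. Products are taken in the class of all algebras.

Let $\mcV^{(1)}$ be the variety defined by the one-variable identities of $\mcV$. If $\mcV=\mcV^{(1)}$, then $\mcV\circ\mcW=\mcV$, because a one-generated subalgebra lies in a single block. Call the pair $(\mcV,\mcW)$ \emph{degenerate} if one of the varieties is trivial, or $\mcV=\mcV^{(1)}$, or $\mcV\subseteq\mcW=\mcI$. In all these cases the product equals one of its factors. A pair of nontrivial proper subvarieties of $\mcI$ is nondegenerate.

The first lemma provides an identity of $\mcV$ that is destroyed by a change at any of its operation symbols.

\begin{lemma}\label{L:switch}
Suppose that $\mcV\ne\mcV^{(1)}$ and that $\mcV$ contains a nontrivial idempotent algebra. Then there are an identity $u=v$ of $\mcV$ in variables $x_1,\dots,x_k$, an algebra $N\in\mcV$, elements $b_1,\dots,b_k\in N$, and a second interpretation $\omega^\star$ of each symbol $\omega$ on the set $N$, with the following properties.
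\begin{itemize}
\item[(a)] One of $u,v$ has a subterm $\omega(t_1,\dots,t_n)$, containing both $x_1$ and $x_2$, in which each $t_j$ contains only one variable.
\item[(b)] Mark any nonempty set of occurrences of operation symbols in $u=v$. Evaluate at $x_i=b_i$, using $\omega^\star$ at the marked occurrences and the operations of $N$ elsewhere. Then the two sides have different values.
\end{itemize}
\end{lemma}
\begin{proof}
Among the identities of $\mcV$ that fail in $\mcV^{(1)}$, let $u=v$ have the fewest symbols. It involves at least two variables. It is not of the form $u(x)=v(y)$, since no nontrivial idempotent algebra satisfies such an identity. So one side contains two variables. A minimal subterm with two variables gives (a), after renumbering.

Let $F$ be the free $\mcV$-algebra on $x_1,\dots,x_k$. Let $F'$ be the free $\mcV$-algebra on these variables and further variables $y_{\omega,\mathbf a}$, one for each $n$-ary symbol $\omega$ and each $\mathbf a\in F^n$. Put $N=F\times F'$ and $b_i=(x_i,x_i)$, and define
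\[
\omega^\star\bigl((a_1,a'_1),\dots,(a_n,a'_n)\bigr)=(\omega(\mathbf a),\,y_{\omega,\mathbf a}).
\]
Given a marking, replace each maximal subterm $\omega(t_1,\dots,t_n)$ with marked leading symbol by $y_{\omega,\mathbf a}$, where $a_j$ is the value of $t_j$ in $F$. This turns $u,v$ into terms $u',v'$ whose values in $F'$ are the second coordinates of the marked evaluation.

Suppose these values are equal. Then $u'=v'$ is an identity of $\mcV$ shorter than $u=v$, so it holds in $\mcV^{(1)}$. If two subterms $\omega(t_1,\dots,t_n)$ and $\omega(t'_1,\dots,t'_n)$ were replaced by the same variable, then each $t_j=t'_j$ is an identity of $\mcV$. It is shorter than $u=v$, as the two occurrences are disjoint, so it too holds in $\mcV^{(1)}$. Substituting back, we find that $u=v$ holds in $\mcV^{(1)}$, a contradiction.
\end{proof}

Let $(\mcV,\mcW)$ be nondegenerate. Let $G$ be the free algebra of $\mcV\circ\mcW$ on a countably infinite set $X$, with $\mcW$-replica congruence $\varrho$. Two elements of $G$ are $\varrho$-related exactly when the terms representing them are $\mcW$-equivalent. An \emph{instance} is a pair $(\omega,\mathbf g)$ with $\omega$ an $n$-ary symbol and $\mathbf g\in G^n$. It is \emph{mixed} if the entries of $\mathbf g$ are not all $\varrho$-related. A map $\chi$ from $G$ to an algebra \emph{preserves} the instance if $\chi(\omega(\mathbf g))=\omega(\chi(\mathbf g))$.

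\begin{lemma}\label{L:prescribe}
Let $M\in\mcV$. Given any set of mixed instances, and an element of $M$ prescribed for each of them, there is a map $\chi\colon G\to M$ such that $\chi(\omega(\mathbf g))$ has the prescribed value at these instances, and all other instances are preserved.
\end{lemma}
\begin{proof}
Alter the direct product $G\times M$ so that, over each of the given instances, the second coordinate of the result is the prescribed element. The blocks of the projection to $G/\varrho$ are unchanged, so the new algebra lies in $\mcV\circ\mcW$. As $G$ is free, the projection to $G$ has a homomorphic section $g\mapsto(g,\chi(g))$.
\end{proof}

\begin{lemma}\label{L:tree}
For all $k$ and $m$ there are distinct mixed instances $\tau_1,\dots,\tau_k$, whose values $p_1,\dots,p_k$ are $\varrho$-related, with the following property. For every set $Z$ of at most $m$ instances, every idempotent $M\in\mcV$, and all $z_1,\dots,z_k\in M$, some map $\chi\colon G\to M$ with $\chi(p_i)=z_i$ preserves the instances in $Z$ and all instances that are not mixed.
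\end{lemma}
\begin{proof}
Some $\varrho$-class is nontrivial. If $\mcV$ is not idempotent, the class of a variable is. If $\mcV$ is idempotent, then $\mcW\ne\mcI$, and $G\notin\mcW$ by (F3).

Fix $\omega$ of arity $n\ge2$. Subalgebras of $G$ generated by disjoint subsets of $X$ are separated by $\varrho$, because $\mcW$ is nontrivial and idempotent. Let $E_1,\dots,E_n$ be finite sets, each within a $\varrho$-class, that lie in subalgebras generated by pairwise disjoint subsets of $X$. Then the instances $(\omega,\mathbf e)$ with $\mathbf e\in E_1\times\dots\times E_n$ are mixed. Their values are $\varrho$-related, and are pairwise distinct by Lemma~\ref{L:prescribe}. Applying this repeatedly to copies of one set in disjoint variables, we obtain $k$ distinct $\varrho$-related elements.

Take a complete $n$-ary tree in which each path from the root to a leaf has $m+1$ internal nodes. Give each leaf $w$ a copy $p_{w,1},\dots,p_{w,k}$ of these $k$ elements, using disjoint sets of variables for different leaves. For an internal node $w$ with children $w_1,\dots,w_n$, put
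\[
\tau_{w,i}=\bigl(\omega,(p_{w_1,i},\dots,p_{w_n,i})\bigr),
\]
and let $p_{w,i}$ be its value. By the previous paragraph these instances are mixed, and for fixed $w$ the $p_{w,i}$ are distinct and $\varrho$-related. Instances at different nodes are also distinct. For if $w$ is not in the subtree at $w'$, then some child of $w$ uses only variables that do not occur in that subtree. Let $\tau_i$ and $p_i$ be the instances and values at the root.

Call an internal node $w$ \emph{used} if some $\tau_{w,i}$ is in $Z$. There are at most $m$ used nodes. Apply Lemma~\ref{L:prescribe}, prescribing $z_i$ at $\tau_{w,i}$ for every unused internal node $w$. If $\chi(p_{w,i})\ne z_i$ at an internal node $w$, then $w$ is used, and $\chi$ preserves $\tau_{w,i}$. Since $M$ is idempotent, $\chi(p_{w',i})\ne z_i$ for some child $w'$ of $w$. A failure at the root would therefore produce a path with $m+1$ used nodes.
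\end{proof}

\begin{proposition}\label{P:nfb}
Let $(\mcV,\mcW)$ be nondegenerate. Suppose that some idempotent $M\in\mcV$ has a subset $\{z_1,z_2\}$ that is not $\mcW$-coherent. Then $\HH(\mcV\circ\mcW)$ is not finitely based. If moreover $M\in\mcW$, then $\mcV\circ\mcW$ is not finitely axiomatizable.
\end{proposition}
\begin{proof}
Singletons are coherent, so $z_1\ne z_2$ and Lemma~\ref{L:switch} applies. Take $u=v$, $N$ and $b_1,\dots,b_k$ from that lemma, and put $z_i=z_1$ for $i>2$. Fix $m$, and take $\tau_i$ and $p_i$ from Lemma~\ref{L:tree}. Call an instance \emph{special} if it is not mixed and has entries in both of the subalgebras $\langle p_1\rangle$ and $\langle p_2\rangle$.

Define an algebra $A$ on $G\times N$. First coordinates are computed in $G$. The second coordinate of a result is $b_i$ over the instance $\tau_i$. It is computed by $\omega^\star$ over special instances, and in $N$ otherwise.

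The elements $(p_i,b_i)$ form a $\mcW$-coherent set in $A$. To see this, represent $p_i$ by a term whose last operation is the instance $\tau_i$, and assign to each $x\in X$ an element with first coordinate $x$. Now evaluate $u$ and $v$ at the $(p_i,b_i)$. All first coordinates stay in one $\varrho$-class, so no $\tau_i$ is encountered. The subterm of Lemma~\ref{L:switch}(a) gives a special instance. By Lemma~\ref{L:switch}(b), the values of $u$ and $v$ differ. Hence $A\notin\HH(\mcV\circ\mcW)$ by Lemma~\ref{L:coh}.

Next define an algebra $A'$ on $G\times M\times N$. The first two coordinates are computed in $G\times M$. The third is computed as in $A$, with one change: over a special instance, $\omega^\star$ is used only if both $z_1$ and $z_2$ occur among the second coordinates of the arguments, and the operation of $N$ is used otherwise.

Consider a subalgebra of $A'$ generated by a coherent set. Its first coordinates lie in one $\varrho$-class $C$, and its second coordinates do not include both $z_1$ and $z_2$. So it is a subalgebra of the direct product $C\times M\times N\in\mcV$. By Theorem~\ref{T:PR}(a), $A'\in\HH(\mcV\circ\mcW)$. If $M\in\mcW$, then the projection to $(G/\varrho)\times M$ has blocks isomorphic to such products $C\times N$, so $A'\in\mcV\circ\mcW$.

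Let a universal sentence with at most $m$ occurrences of operation symbols fail in $A$. The failing evaluation lies over a set $Z$ of at most $m$ instances. Take $\chi$ from Lemma~\ref{L:tree}. It maps $\langle p_i\rangle$ to $z_i$, since it preserves the instances that are not mixed. Consequently the injection
\[
A\to A',\qquad (g,b)\mapsto(g,\chi(g),b),
\]
preserves every operation performed in the evaluation, and the sentence fails in $A'$.

As $m$ was arbitrary, each universal sentence true in $\HH(\mcV\circ\mcW)$ holds in some algebra outside $\HH(\mcV\circ\mcW)$. If $M\in\mcW$, the same is true of each universal sentence true in $\mcV\circ\mcW$. By compactness, a finitely axiomatizable quasivariety is defined by a single universal sentence. Both assertions follow.
\end{proof}

\begin{theorem}\label{T:fb}
Let $(\mcV,\mcW)$ be a nondegenerate pair of varieties of a finite plural type, with $\mcW$ idempotent.
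\begin{itemize}
\item[(a)] The quasivariety $\mcV\circ\mcW$ is finitely axiomatizable if and only if $\mcV$ and $\mcW$ are finitely based and $\mcV\cap\mcW$ is trivial.
\item[(b)] If $\mcV\cap\mcW$ is nontrivial, then $\HH(\mcV\circ\mcW)$ is not finitely based.
\item[(c)] Suppose that $\mcV$ is idempotent. Then $\HH(\mcV\circ\mcW)$ is finitely based if and only if $\mcV$ and $\mcW$ are finitely based and there are binary terms $f,g$ satisfying \eqref{E:fg}. In this case $\mcV\circ\mcW$ is a variety.
\end{itemize}
\end{theorem}
\begin{proof}
Two distinct elements of a $\mcW$-algebra never form a coherent set. So Proposition~\ref{P:nfb} gives (b), and shows that trivial intersection is necessary in (a).

Assume that $\mcV\cap\mcW$ is trivial. On the algebra of terms in $x,y$, the congruences of $\mcV$-equivalence and $\mcW$-equivalence then have the total relation as their join. So there are binary terms $x=t_0,t_1,\dots,t_{2n+1}=y$ with $\mcV\models t_{2i}=t_{2i+1}$ and $\mcW\models t_{2i-1}=t_{2i}$. Let $\delta(x,y)$ be the conjunction of the equations $t_{2i}=t_{2i+1}$. (It plays the part of P\l onka's formula for the decomposition of a P\l onka sum; see \cite[\S2]{BPR}.) In every algebra, the relation defined by $\delta$ is contained in the $\mcW$-replica congruence. In a member of $\mcV\circ\mcW$ the two relations are equal, since the blocks satisfy the identities of $\mcV$.

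Thus an algebra is in $\mcV\circ\mcW$ exactly when $\delta$ defines a congruence with quotient in $\mcW$ and classes in $\mcV$. If the factors are finitely based, one sentence expresses this. Conversely, $\mcV$ consists of the members of $\mcV\circ\mcW$ in which $\delta$ is total, and $\mcW$ of those in which $\delta$ is equality. So if the product is finitely axiomatizable, then so are the factors, and they are finitely based by compactness. This proves (a).

For (c), let $M$ be the free $\mcV$-algebra on $z_1,z_2$. The set $\{z_1,z_2\}$ is $\mcW$-coherent in $M$ exactly when there are terms satisfying \eqref{E:fg}. If there are none, apply Proposition~\ref{P:nfb}. If there are, then $\mcV\cap\mcW$ is trivial, $\mcV\circ\mcW$ is a variety by Theorem~\ref{T:PR}(b), and (a) applies.
\end{proof}

\section{Semilattice sums}\label{S:sl}

An identity is \emph{regular} if its two sides contain the same variables, and $\mcS$ denotes the variety defined by all regular identities. It is a finitely based minimal variety, equivalent to that of semilattices. A variety is \emph{regular} if it contains $\mcS$, and \emph{irregular} otherwise. It is \emph{strongly irregular} if it satisfies an identity $t(x,y)=x$ with both variables occurring in $t$. In that case $\mcV\circ\mcS$ is a variety \cite{BPR}.

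\begin{corollary}
Let $\mcV$ be irregular. Then $\mcV\circ\mcS$ is finitely axiomatizable if and only if $\mcV$ is finitely based. In particular, for a finitely based strongly irregular $\mcV$, the variety $\mcV\circ\mcS$ is finitely based.
\end{corollary}
\begin{proof}
We may assume that $\mcV$ is nontrivial. One-variable identities are regular, so $\mcV\ne\mcV^{(1)}$. Also $\mcV\cap\mcS$ is trivial. Apply Theorem~\ref{T:fb}(a).
\end{proof}

For a regular $\mcV\ne\mcV^{(1)}$, Theorem~\ref{T:fb} shows that neither $\mcV\circ\mcS$ nor $\HH(\mcV\circ\mcS)$ is finitely axiomatizable. It does not help to grant all the identities in advance.

\begin{theorem}\label{T:rel}
Let $\mcV$ be regular with $\mcV\ne\mcV^{(1)}$. Then no finite set of quasi-identities defines $\mcV\circ\mcS$ within $\HH(\mcV\circ\mcS)$.
\end{theorem}
\begin{proof}
Take $u=v$, $N$ and $b_1,\dots,b_k$ from Lemma~\ref{L:switch}. Fix $m\ge1$ and put $l=m+1$. Let $L\in\mcS$ be the algebra of nonempty subsets of
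\[
\{c_0,\dots,c_l,\ y_1,\dots,y_l,\ y'_1,\dots,y'_l\},
\]
with all operations given by union. We identify elements with singletons. As before, write $x\cdot y=\omega(x,y,\dots,y)$ for a fixed symbol of arity at least two. Let $A$ be the direct product $L\times N\in\mcV$, altered by the following exceptions, where $1\le j\le l$ and $b,b'\in N$.
\begin{itemize}
\item[(E$_j$)] $(y_j,b)\cdot(y'_j,b')=(c_{j-1},b)$ and $(y'_j,b')\cdot(y_j,b)=(c_j,b')$.
\item[(E$^\star$)] If every argument of an operation has first coordinate $c_0$ or $c_l$, and both occur, then the second coordinate is computed by the starred operation.
\end{itemize}

We first show that $A\notin\mcV\circ\mcS$. The $\mcS$-replica congruence identifies $x\cdot y$ with $y\cdot x$. So by the (E$_j$) it puts all the elements $(c_i,b)$ in one class. Evaluate $u=v$ at $x_1=(c_0,b_1)$ and $x_i=(c_l,b_i)$ for $i\ge2$. No (E$_j$) is encountered, and (E$^\star$) is used at the subterm of Lemma~\ref{L:switch}(a). Hence the identity fails in this class.

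Next we show that $A\in\HH(\mcV\circ\mcS)$. Fix an assignment in $A$ of a finite set of variables. Let $K$ be the subalgebra of values of the terms containing exactly these variables. A result has first coordinate $y_j$ only if all its arguments do. So if $y_j$ occurs as a first coordinate in $K$, it is the first coordinate of every variable, and hence of every element of $K$. Thus no (E$_j$) applies within $K$. Similarly, if $c_0$ occurs as a first coordinate in $K$, then every variable has first coordinate in $\{c_0,y_1,y'_1\}$. If $c_l$ occurs, then every variable has first coordinate in $\{c_l,y_l,y'_l\}$. These sets are disjoint, so (E$^\star$) does not apply within $K$ either. Hence $K$ is a subalgebra of $L\times N$, and Theorem~\ref{T:PR}(a) applies.

Let $A_j$ be defined like $A$, but without the exception (E$_j$). We claim that $A_j\in\mcV\circ\mcS$. Each of the following conditions on the first coordinate $U$ defines a homomorphism from $A_j$ to $(\{0,1\},\vee)\in\mcS$:
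\[
U\ne y_i\quad(1\le i\le l);\qquad\quad
U\text{ meets }\{c_j,\dots,c_l\}\cup\{y_i,y'_i : i>j\}.
\]
Together these homomorphisms separate $y_i$ from $y'_i$, and $c_0$ from $c_l$. So no exception applies within a block of their product, and these blocks lie in $\mcV$.

An evaluation in $A$ of a quasi-identity with at most $m$ occurrences of operation symbols avoids one of the $m+1$ exceptions (E$_j$). It is then also an evaluation in $A_j$. Thus $A$ satisfies every quasi-identity of $\mcV\circ\mcS$ of this size, and $m$ was arbitrary.
\end{proof}

The variety $\mathcal{CG}$ of commutative groupoids is regular. It differs from $\mathcal{CG}^{(1)}$, which contains all idempotent groupoids. Problem~4.15 of \cite{BPR} asks whether $\mathcal{CG}\circ\mcS$ is defined by its identities and one particular quasi-identity. By Theorem~\ref{T:rel}, no finite number of quasi-identities is enough.

\section{Examples and concluding remarks}

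\begin{example}[\textbf{Lattices and loops}]
The pentagon maps onto $\two\times\two$ with blocks of size at most two, so it lies in every product of two nontrivial lattice varieties. Hence every nontrivial variety of modular lattices is indecomposable.

The loop constructed in Lemma~\ref{L:glue}(b) is not associative when $S$ is nontrivial and the multiplications $\cdot$ and $\star$ differ. Indeed, for $s\ne1$ the two bracketings of $(s,1)(1,b)(1,c)$ give $(s,b\star c)$ and $(s,b\cdot c)$. Hence every nontrivial variety of groups is indecomposable as a variety of loops.

By Theorem~\ref{T:main}, distinct bracketed words in nontrivial modular varieties define distinct varieties of lattices. Likewise, distinct bracketed words in nontrivial group varieties define distinct varieties of loops.
\end{example}

\begin{example}[\textbf{Idempotent groupoids}]
Let $\mathcal{LZ}$ be the variety of left-zero bands, and $\mathcal{SQ}$ that of Steiner quasigroups. Theorem~\ref{T:fb} gives the following.
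\begin{itemize}
\item $\mathcal{LZ}\circ\mcS$ is a finitely based variety. Here $f=xy$ and $g=yx$.
\item $\mcS\circ\mathcal{LZ}$ is a finitely axiomatizable quasivariety that generates a variety with no finite base. In \eqref{E:fg}, the term $f$ could contain only $x$ and the term $g$ only $y$.
\item $\mathcal{SQ}\circ\mathcal{SQ}$ is not finitely based. It is a variety, because its first factor is congruence permutable \cite[\S5]{PR2}.
\end{itemize}
\end{example}

Theorem~\ref{T:fb} concerns products in the class of all algebras, and its part (c) assumes that both factors are idempotent. Two questions therefore remain open here.

\begin{problem}
Let $\mcW$ be idempotent, let $\mcV$ be non-idempotent, and let $\mcV\cap\mcW$ be trivial. If $\HH(\mcV\circ\mcW)$ is finitely based, must $\mcV\circ\mcW$ be a variety?
\end{problem}

\begin{problem}
For which varieties $\mcV,\mcW$ of lattices is $\HH(\mcV\circ_{\mcL}\mcW)$ finitely based?
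\end{problem}

\end{document}
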